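\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathrsfs}

\title{K\"ahlerian twistor spaces of non-compact self-dual manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\proofend}{\hfill$\square$}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Vol}{\operatorname{Vol}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We extend Hitchin's theorem on K\"ahlerian twistor spaces to two classes of non-compact 4-manifolds.
First we show that Euclidean $\mathbf R^4$ is the only complete hyperk\"ahler 4-manifold whose twistor space admits a K\"ahler metric. Nothing is assumed about the topology or the curvature at infinity.
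Second, for the complement of a closed polar set, such as a finite union of surfaces, in a compact self-dual manifold, we show that the twistor space is K\"ahlerian exactly when the compact twistor space is Moishezon and a pluri-half-anticanonical map is an injective immersion over the complement.
In particular, Hitchin's theorem remains true after removing any closed set of zero area.
\end{abstract}

\maketitle

\section{Introduction}
In the paper \cite{Hi81}, N.\,Hitchin proved that $S^4$ and $\mathbf{CP}^2$, with their standard conformal structures, are the only compact self-dual manifolds whose twistor spaces admit K\"ahler metrics (see also \cite{FK82}).
Without compactness there are many more examples:

\begin{itemize}
\item
The twistor space of $\mathbf R^4$ is the complement of a line in $\mathbf{CP}^3$.
\item
N.\,Honda \cite{Hon08} constructed projective models of the twistor spaces of all Joyce metrics \cite{J95} on $n\mathbf{CP}^2$. He showed that after a cycle of $n+2$ spheres is removed from $n\mathbf{CP}^2$, the remaining twistor space embeds in a projective space.
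\end{itemize}
Honda later asked how many non-compact twistor spaces are K\"ahlerian, and in particular what happens for hyperk\"ahler manifolds \cite[Problem 1]{Hon21}.
The purpose of this paper is to answer this question for the two classes of manifolds to which the above examples belong.

Our first result (Theorem \ref{thm-1}) is that {\em a complete Ricci-flat self-dual 4-manifold has a K\"ahlerian twistor space only if it is Euclidean $\mathbf R^4$}. This covers all complete hyperk\"ahler 4-manifolds.
When one of the parallel complex structures has a compact curve, there is an easy cohomological obstruction. But the Taub--NUT space and $\mathbf R^3\times S^1$ have no such curve, and complete hyperk\"ahler 4-manifolds are not classified unless their curvature is controlled at infinity.
We show that a K\"ahler form on the twistor space forces Euclidean volume growth, and then apply the results of \cite{CN15, BKN89, Kr89a, Kr89b}.

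Our second result (Theorem \ref{thm-2}) concerns the complement of a closed polar set $K$ in an arbitrary compact self-dual manifold $M$. We show that {\em the twistor space of $M\backslash K$ is K\"ahlerian if and only if the twistor space of $M$ is Moishezon and some pluri-half-anticanonical map is a holomorphic injective immersion over $M\backslash K$}.
No condition is imposed on the K\"ahler metric near $K$. Thus projective models, as in \cite{Hon08}, account for all K\"ahlerian twistor spaces in this class.
It follows that a compact twistor space is Moishezon exactly when it becomes K\"ahlerian after a closed set of finite area is removed from $M$, and that only $S^4$ and $\mathbf{CP}^2$ occur if the area is zero.

The main tool for both results is a pointwise inequality on the 4-manifold (Proposition \ref{prop-main}).
Averaging a K\"ahler form over the twistor lines, we obtain a 1-form $a$ such that $da$ is self-dual and
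$$|a|^2\le \Div a+\frac s6,$$
where $s$ is the scalar curvature. The quadratic term bounds $a$ in $L^2$ without any boundary condition. In both settings this shows that $a$ is closed, and gives an upper bound for a K\"ahler potential.

We mention the relation with earlier work.
Weyl connections were used to study line bundles on twistor spaces by P.\,Gauduchon \cite{G91}. Our inequality goes in the opposite direction: it produces a Weyl connection of positive scalar curvature from a K\"ahler form which need not be round on the twistor lines.
Its proof is in the spirit of the fibre integration of B.\,Berndtsson \cite{B09}, although our fibration is not holomorphic.
The integration by parts in Lemma \ref{lemma-CLN} is that of Chern, Levine and Nirenberg \cite{CLN69}.
Special metrics on twistor spaces, and meromorphic functions on non-compact ones, were studied by M.\,Verbitsky \cite{V14a, V14b}.
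We do not give a criterion for arbitrary non-compact self-dual manifolds; Proposition \ref{prop-open} shows that their topology is unrestricted. Nor do we treat hyperk\"ahler manifolds of dimension greater than four.

{\bf Notations.}
$M$ is a connected oriented 4-manifold with a self-dual metric $g$, so that $W_-=0$. Hyperk\"ahler manifolds are oriented so as to be self-dual.
The twistor fibration is $\pi:Z\to M$, the real structure is $\sigma$, and $F$ is the canonical square root of $-K_Z$.
The twistor line $L_x=\pi^{-1}(x)$ is the unit sphere of orthogonal complex structures $J$ on $T_xM$ corresponding to $\Lambda^-$.
The complex structure of $Z$ is also written $J$. It acts on 1-forms by $(Jb)(v)=-b(Jv)$, and $d^c=Jd$, so that $dd^c=2i\partial\bar\partial$.
For a function $h$ on $Z$, $\av h$ is the function on $M$ given by the mean values of $h$ on the twistor lines. Functions on $M$ are also regarded as functions on $Z$.
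We put $\Delta=\Div d$, and $\|\cdot\|$ is the $L^2$-norm. The letter $C$ denotes constants which may change from line to line.

\section{K\"ahler forms on twistor spaces and Weyl connections}
We first recall some basic properties of twistor spaces from \cite{AHS78, Hi81, G91}.
The Levi-Civita connection defines a horizontal distribution on $Z$. We write $\tilde v$ for the horizontal lift of a vector $v$. Parallel transport is a holomorphic isometry between twistor lines, and at the point $J\in L_x$ the horizontal space is $(T_xM,J)$.
The metric $g$ induces a hermitian metric on $F$. Let $\Theta$ be $i$ times its curvature form.

\begin{prop}\label{prop-basic}
(i) $\Theta$ is a closed real $(1,1)$-form with $\sigma^*\Theta=-\Theta$. It restricts to the area form on each twistor line, and it vanishes on a pair consisting of a horizontal and a vertical vector.
(ii) For an orthonormal basis $e_1,\cdots,e_4$ of $T_xM$, we have $\sum_i\Theta(\tilde e_i,J\tilde e_i)=s/3$.
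(iii) A 2-form at $x$ is of type $(1,1)$ for all $J\in L_x$ if and only if it is self-dual.
(iv) The subspaces $\Lambda^{1,0}_J\subset T_x^*M\otimes\mathbf C$ form a holomorphic subbundle of the trivial bundle over $L_x$. The quotient is $\mathscr O(1)^{\oplus2}$, and its space of holomorphic sections is $T_x^*M\otimes\mathbf C$.
\end{prop}

\begin{definition}
{\em A closed real $(1,1)$-form $\omega$ on $Z$ is called {\em normalized} if $\sigma^*\omega=-\omega$ and its integral over a twistor line is $4\pi$.}
\end{definition}

If $\omega'$ is any K\"ahler form, a positive multiple of $\omega'-\sigma^*\omega'$ is a normalized K\"ahler form.
Since $Z$ need not satisfy the $\partial\bar\partial$-lemma, we use the following substitute, which is a form of the Penrose transform for $H^1(Z,\mathscr O)$.

\begin{lemma}\label{lemma-form}
Any normalized form can be written uniquely as
\begin{align}\label{form}
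\omega=\Theta+dd^c\psi+d(J\pi^*a),
\end{align}
where $\psi$ is a smooth function on $Z$ with $\av\psi=0$, and $a$ is a real 1-form on $M$.
The function $\psi$ is $\sigma$-invariant and $da$ is self-dual.
If $\omega\ge0$, then $\psi$ is bounded above by a universal constant.
\end{lemma}

\noindent Proof.
Solving the Poisson equation on each twistor line, we obtain a unique $\psi$ with $\av\psi=0$ such that $\eta:=\omega-\Theta-dd^c\psi$ vanishes on the twistor lines.
By uniqueness $\psi$ is $\sigma$-invariant, so $\sigma^*\eta=-\eta$.
If $\omega\ge0$, the Laplacian of $\psi$ on each twistor line is at least $-1$, and Green's formula on the unit sphere gives the upper bound.

Let $U\subset M$ be a ball. On $\pi^{-1}(U)$ we can write $\eta=d\theta$ with $\theta$ real. As $\theta$ is closed on the twistor lines, we may subtract an exact form and suppose that $\theta$ vanishes on vertical vectors.
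We have $\bar\partial\theta^{0,1}=0$. On a vertical and a horizontal vector, this says that $\theta$ defines a holomorphic section of the quotient bundle in Prop.\,\ref{prop-basic} (iv).
Hence $\theta^{0,1}=(\pi^*A)^{0,1}$ for a complex 1-form $A$ on $U$.
On two horizontal vectors, it says that $dA$ has no $(0,2)$-part for any $J$. Applying this to both $J$ and $-J$, we see that $dA$ is self-dual.
Therefore $\theta=\pi^*a'+J\pi^*a$, where $a'$ and $a$ are real 1-forms with self-dual differentials.
Now $\pi^*a'$ is $\sigma$-invariant, while $J\pi^*a$ and $\eta$ are anti-invariant. So $da'=0$ and $\eta=d(J\pi^*a)$.

Finally, regarding a vertical vector $V$ as an endomorphism of $T_xM$, we have $\eta(V,\tilde v)=-a(Vv)$. Thus $a$ is determined by $\eta$, and the local forms patch together.
\proofend

\begin{prop}\label{prop-main}
If a normalized form $\omega$ is semi-positive, the 1-form $a$ in \eqref{form} satisfies
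\begin{align}\label{main}
|a|^2\le\Div a+\frac s6.
\end{align}
\end{prop}

\noindent Proof.
Put $b=d\psi+\pi^*a$ and $\beta=Jb$, so that $\omega=\Theta+d\beta$.
For a vector field $v$ on $M$, let $f_v=b(\tilde v)$. Parallel transport preserves the area forms and $\av\psi=0$, so
\begin{align}\label{mean}
\av{f_v}=a(v).
\end{align}
We write $f_{Jv}$ for the function whose value at $J$ is $b(J\tilde v)$. Then $\beta(\tilde v)=-f_{Jv}$.

First we compute the mean of the horizontal trace $t:=\sum_i\omega(\tilde e_i,J\tilde e_i)$.
Take an orthonormal frame with $\nabla e_i=0$ at $x$. Along $L_x$ we have
$$d\beta(\tilde e_i,\tilde e_j)=\tilde e_i(\beta(\tilde e_j))-\tilde e_j(\beta(\tilde e_i))-\beta([\tilde e_i,\tilde e_j]),$$
where the bracket is vertical and is given by the action of the curvature $R(e_i,e_j)$ on $J$.
Since $W_-=0$, the $\Lambda^-$-part of $\sum_iR(e_i,Je_i)$ is a multiple of $J$. Hence the brackets do not contribute to the trace.
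Using Prop.\,\ref{prop-basic} (ii), we get $t=s/3+2\sum_i\tilde e_i(f_{e_i})$, and by \eqref{mean}
\begin{align}\label{trace}
\frac12\av t=\Div a+\frac s6.
\end{align}

Next we recover $a$ from the mixed components of $\omega$.
The restriction of $\beta$ to a twistor line is $d^c$ of the restriction of $\psi$, and the flow of $\tilde v$ maps twistor lines holomorphically to twistor lines. So Cartan's formula gives
\begin{align}\label{mixed}
(\iota_{\tilde v}\omega)|_{L_x}=d^c(\tilde v\psi)+d f_{Jv},
\end{align}
where $d$ and $d^c$ on the right are taken along $L_x$.
Choose a quaternionic triple $I_1,I_2,I_3\in L_x$ and write $J=\sum x_\alpha I_\alpha$. The functions $x_\alpha$ are eigenfunctions on $L_x$ with eigenvalue $2$, and $d^c$-exact forms on $L_x$ are $L^2$-orthogonal to exact forms.
We apply \eqref{mixed} to $I_\alpha v$, pair it with $dx_\alpha$ and sum over $\alpha$. For the function
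$$h:=\sum_{\alpha}\omega(\widetilde{I_\alpha v},\nabla x_\alpha)$$
this gives
\begin{align}\label{recover}
\av h=2\Big\langle\sum_\alpha x_\alpha f_{JI_\alpha v}\Big\rangle=-2\av{f_v}=-2a(v).
\end{align}

Let $|v|=1$, and let $\rho\ge0$ be the density of $\omega|_{L_x}$ with respect to the area form, so that $\av\rho=1$.
The function $h$ does not depend on the triple, so to estimate it at a point $J$ we may take $I_1=J$.
At this point $\nabla x_1=0$, and $\nabla x_2$, $\nabla x_3$ are unit vectors.
Since $I_3v=JI_2v$, the number $\omega(\tilde w,J\tilde w)$ is the same for $w=I_2v$ and $w=I_3v$, and hence is at most $t/2$.
By the Cauchy--Schwarz inequality for $\omega$, we obtain $|h|\le2(\rho t/2)^{1/2}$.
Therefore \eqref{recover} gives
$$|a(v)|^2\le\big\langle(\rho t/2)^{1/2}\big\rangle^2\le\av\rho\,\av{t/2}.$$
Together with \eqref{trace}, this proves \eqref{main}.
\proofend

\vspace{2mm}
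The 1-form $a$ defines a Weyl connection, which for $a=df$ is the Levi-Civita connection of $e^{-2f}g$. Its scalar curvature is $s+6\Div a-6|a|^2$. For a K\"ahler form the last estimate in the proof is strict, so this scalar curvature is positive.
On open manifolds this condition has no topological consequence, as the following direct application of the submersion theorem shows.

\begin{prop}\label{prop-open}
Every connected non-compact oriented 4-manifold has a self-dual metric whose twistor space is K\"ahlerian.
\end{prop}

\noindent Proof.
Such a manifold $M$ has the homotopy type of a 3-dimensional complex, and $w_2(M)$ has an integral lift \cite[Remark 5.7.5]{GS99}.
The lift is the pull-back of the generator of $H^2(\mathbf{CP}^2,\mathbf Z)$ by a map $p:M\to\mathbf{CP}^2$.
Oriented rank-4 bundles over a 3-dimensional complex are classified by $w_2$, so $TM\simeq p^*T\mathbf{CP}^2$.
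By \cite{Ph67}, $p$ is homotopic to an orientation-preserving local diffeomorphism. For the pull-back of the Fubini--Study metric, the twistor space has a local biholomorphism to the flag variety.
\proofend

\section{The twistor spaces of complete Ricci-flat metrics}
In this section $X$ is a simply connected complete Ricci-flat self-dual manifold, and $\omega$ is a normalized K\"ahler form on its twistor space $Z$.
The bundle $\Lambda^-$ is flat, so $X$ is hyperk\"ahler and $Z=X\times S^2$. The form $\Theta$ is the pull-back of the area form of $S^2$; in particular $\Theta\ge0$.
For $J\in S^2$, the fibre $X_J=X\times\{J\}$ is a K\"ahler surface.

Let $r$ be the distance from a base point, $B_R=\{r<R\}$, and
$$\nu(R):=R^{-4}\Vol(B_R).$$
By the Bishop--Gromov theorem, $\nu$ is bounded and non-increasing. We write $\nu(\infty)$ for its limit.

Suppose that a 1-form $a$ on $X$ satisfies $|a|^2\le\Div a$. For any compactly supported Lipschitz function $\chi$, we have
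$$\|\chi a\|^2\le\int\chi^2\Div a\le2\|\chi a\|\,\|d\chi\|.$$
Hence $\int\chi^2\Div a\le4\|d\chi\|^2$. Taking for $\chi$ a standard cut-off function of $r$, we obtain
\begin{align}\label{cacc}
\int_{B_{2R}}|a|^2\le\int_{B_{2R}}\Div a\le C\,\nu(R)R^2.
\end{align}

\begin{prop}\label{prop-potential}
There is a smooth $\sigma$-invariant function $\varphi$ on $Z$ such that
\begin{align}\label{log}
\omega=\Theta+dd^c\varphi,\hspace{5mm}\varphi\le2\log(1+r)+C.
\end{align}
If $\omega$ is invariant under a group of orientation-preserving isometries of $X$, then so is $\varphi$.
\end{prop}

\noindent Proof.
Let $\psi$ and $a$ be as in \eqref{form}. By Prop.\,\ref{prop-main}, $a$ satisfies \eqref{cacc}.
Take $\chi$ equal to $1$ on $B_R$, supported in the closure of $B_{2R}$, with $|d\chi|\le1/R$.
Then $\||d\chi|\,a\|\le C$ independently of $R$. Since $da$ is self-dual,
$$\|\chi\,da\|^2=\int\chi^2da\wedge da=-2\int\chi\,d\chi\wedge a\wedge da
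\le C\Big(\int_{B_{2R}\backslash B_R}\chi^2|da|^2\Big)^{1/2}.$$
This shows first that $da\in L^2$, and then, letting $R\to\infty$, that $da=0$.
We write $a=df$ and put $\varphi=\psi+f$.

The inequality $|df|^2\le\Delta f$ means that the positive function $e^{-f}$ is superharmonic.
By Laplacian comparison, $r^{-2}$ is subharmonic in the barrier sense away from the base point.
The maximum principle gives $e^{-f}\ge cr^{-2}$ outside $B_1$, for some $c>0$.
Thus $f\le2\log(1+r)+C$. Since $\psi$ is bounded above, we obtain \eqref{log}.

If an isometry $\gamma$ preserves $\omega$, it preserves $\psi$ and $a$ by the uniqueness in Lemma \ref{lemma-form}. So $f\circ\gamma=f+c_\gamma$ for a constant $c_\gamma$.
For a fixed point $x$ of $X$ we have $r(\gamma^kx)\le C(1+|k|)$, and hence $kc_\gamma\le 2\log(1+|k|)+C$ for all $k\in\mathbf Z$. Therefore $c_\gamma=0$.
\proofend

\vspace{2mm}
The potential $\varphi$ need not be bounded below, so we truncate it.
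Add a constant so that $\varphi>1$ at some point.
Let $\tau\ge0$ be a smooth convex function with $\tau(t)=0$ for $t\le-1$ and $\tau(t)=t$ for $t\ge1$. We put
$$w:=\tau(\varphi),\hspace{5mm}\omega_1:=\Theta+dd^cw.$$
Then $0\le\tau'\le1$ and
$$\omega_1=(1-\tau')\Theta+\tau'\omega+\tau''d\varphi\wedge d^c\varphi\ge0.$$
Thus $\omega_1$ is a semi-positive normalized form, and it coincides with $\omega$ on a non-empty open set.
Its 1-form in \eqref{form} is $d\av w$. Applying Prop.\,\ref{prop-main} and \eqref{cacc} to $\omega_1$, we obtain
\begin{align}\label{mass}
\int_{B_{2R}}\Delta\av w\le C\,\nu(R)R^2.
\end{align}

\begin{lemma}\label{lemma-CLN}
Let $u$ be a smooth plurisubharmonic function on a K\"ahler surface, and $\chi$ a compactly supported Lipschitz function. If $0\le u\le A$ on the support of $\chi$, then
$$\int\chi^2(dd^cu)^2\le4A\int|d\chi|^2\Delta u.$$
\end{lemma}

\noindent Proof.
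Put $T=dd^cu$, $E=\int d\chi\wedge d^c\chi\wedge T$ and $D=\int\chi^2du\wedge d^cu\wedge T$.
Since $T\ge0$, we have $E\le\int|d\chi|^2\Delta u$.
By Stokes' theorem and the Cauchy--Schwarz inequality,
$$D\le D+\int\chi^2u\,T^2=-2\int\chi u\,d\chi\wedge d^cu\wedge T\le2A(ED)^{1/2}.$$
Hence $D\le4A^2E$. In the same way,
$$\int\chi^2T^2=-2\int\chi\,d\chi\wedge d^cu\wedge T\le2(ED)^{1/2}\le4AE,$$
as desired.
\proofend

\begin{prop}\label{prop-volume}
We have $\displaystyle 0<\int_Z\omega_1^2\wedge\Theta\le C\,\nu(\infty)$.
\end{prop}

\noindent Proof.
The integrand is non-negative, and it is positive on an open set where $\omega_1=\omega$.
For the upper bound, let $R\ge2$. Let $\chi$ be equal to $1$ on $B_R$, to $2-\log r/\log R$ on $B_{R^2}\backslash B_R$, and to $0$ outside $B_{R^2}$.
The restriction of $w$ to each $X_J$ is plurisubharmonic, and by \eqref{log} we have $0\le w\le C\log R$ over the support of $\chi$.
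We apply Lemma \ref{lemma-CLN} on each $X_J$ and integrate over $J\in S^2$. Since the Laplacian of $X_J$ does not depend on $J$, we get
$$\int_{\pi^{-1}(B_R)}\omega_1^2\wedge\Theta\le C\log R\int_X|d\chi|^2\Delta\av w.$$
The support of $d\chi$ is covered by at most $C\log R$ annuli $\{\rho\le r\le2\rho\}$ with $\rho\ge R$.
On each of them $|d\chi|\le(\rho\log R)^{-1}$. By \eqref{mass} and the monotonicity of $\nu$, each annulus contributes at most $C\nu(R)(\log R)^{-2}$ to the last integral.
The powers of $\log R$ cancel, and the right-hand side is at most $C\nu(R)$, with $C$ independent of $R$. It remains to let $R\to\infty$.
\proofend

\vspace{2mm}
We now obtain our first main result.

\begin{thm}\label{thm-1}
The twistor space of a complete Ricci-flat self-dual 4-manifold $M$ admits a K\"ahler metric if and only if $M$ is isometric to Euclidean $\mathbf R^4$.
In particular, $\mathbf R^4$ is the only complete hyperk\"ahler 4-manifold with a K\"ahlerian twistor space.
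\end{thm}

\noindent Proof.
The twistor space of $\mathbf R^4$ is an open subset of $\mathbf{CP}^3$.
Conversely, suppose that the twistor space of $M$ is K\"ahlerian. Write $M=X/\Gamma$ with $X$ simply connected, and pull back a normalized K\"ahler form to the twistor space $Z$ of $X$.

By Prop.\,\ref{prop-volume}, $\nu(\infty)>0$.
A complete Ricci-flat 4-manifold with Euclidean volume growth has square-integrable curvature by Cheeger and Naber \cite{CN15}, and so is ALE by Bando, Kasue and Nakajima \cite{BKN89}.
By Kronheimer's classification \cite{Kr89a, Kr89b}, an ALE hyperk\"ahler 4-manifold is either $\mathbf R^4$, or contains a holomorphic $(-2)$-curve for one of its parallel complex structures $J$.
The latter is impossible, because by \eqref{log} the K\"ahler form $\omega|_{X_J}=dd^c\varphi|_{X_J}$ is exact.
Hence $X=\mathbf R^4$.

By Prop.\,\ref{prop-potential}, the measure $\omega_1^2\wedge\Theta$ is $\Gamma$-invariant. By Prop.\,\ref{prop-volume}, its total mass is positive and finite.
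As $\Gamma$ acts freely and properly on $Z$, it must be finite. A finite group of isometries of $\mathbf R^4$ has a fixed point, so $\Gamma$ is trivial.
\proofend

\section{The twistor spaces of complements of polar sets}
In this section $M$ is compact and $K\subset M$ is a closed subset. We put $M^\circ=M\backslash K$ and $Z^\circ=\pi^{-1}(M^\circ)$.

\begin{definition}
{\em $K$ is called {\em polar} if there are Lipschitz functions $\chi_j:M\to[0,1]$, each vanishing near $K$, such that $\chi_j\to1$ almost everywhere and $\|d\chi_j\|\to0$.}
\end{definition}

This means that $K$ has zero capacity. A polar set has measure zero and does not disconnect $M$.
By the {\em area} of $K$ we mean its 2-dimensional Hausdorff measure. A closed set of finite area is polar \cite[\S4.7]{EG92}. In particular, so is the cycle of spheres removed in \cite{Hon08}.

We collect the results from complex geometry that we will need.

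\begin{prop}\label{prop-known}
(i) {\rm(Popovici \cite[Theorem 1.3]{Po08})} Let a holomorphic line bundle on a compact complex $n$-fold have a singular hermitian metric with curvature current $T\ge0$. If the absolutely continuous part of $T$ satisfies $\int T_{ac}^n>0$, the line bundle is big. In particular the manifold is Moishezon.

(ii) {\rm(Campana \cite{Ca91})} If a compact twistor space $Z$ is Moishezon, then $M$ is simply connected.

(iii) {\rm(Nakai--Moishezon criterion; see \cite[Theorem 3.11]{Ko90})} A line bundle $L$ on a Moishezon manifold is ample if $L^{\dim V}\cdot V>0$ for every irreducible subvariety $V$ of positive dimension.
\end{prop}

\begin{prop}\label{prop-extend}
Suppose that $K$ is polar, and let $\omega$ be a normalized K\"ahler form on $Z^\circ$.
Then $Z$ is Moishezon, and $F$ has a singular hermitian metric whose curvature current is semi-positive on $Z$ and equal to $\omega$ on $Z^\circ$.
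\end{prop}

\noindent Proof.
Let $\psi$ and $a$ be given by \eqref{form} over $M^\circ$. Multiplying \eqref{main} by $\chi_j^2$ and integrating, we obtain
$$\|\chi_ja\|^2\le2\|\chi_ja\|\,\|d\chi_j\|+C.$$
Hence $a\in L^2(M)$. In particular $\int|a|\,|d\chi_j|\to0$.
Therefore, multiplying test forms by $\chi_j$ and letting $j\to\infty$, we see that the two conditions
$$(da)^-=0,\hspace{5mm}\Div a\ge-\frac s6$$
hold on the whole of $M$ in the sense of distributions.

The distribution $da$ is exact and self-dual, hence harmonic, and so it vanishes because $M$ is compact.
By Hodge theory $a=a_0+df$, where $a_0$ is a smooth harmonic 1-form and $f\in W^{1,2}(M)$ is smooth on $M^\circ$.
We have $\Delta f\ge-s/6$ on $M$, so Green's formula shows that $f$ is bounded above.
Thus $\varphi:=\psi+f$ is bounded above on $Z^\circ$, and
$$\omega=\Theta'+dd^c\varphi,\hspace{5mm}\Theta':=\Theta+d(J\pi^*a_0).$$
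Write locally $a_0=df_U$. The constants $e^{f_U-f_V}$ define a flat line bundle $\mathscr L$, and $\Theta'=\Theta+dd^cf_U$ is the curvature form of a smooth metric on $F\otimes\pi^*\mathscr L$.

The functions $\chi_j$ show that $\pi^{-1}(K)$ has zero capacity in $Z$.
A subharmonic function which is bounded above extends subharmonically across a closed set of zero capacity. This applies in every complex linear coordinate system, so the same holds for plurisubharmonic functions.
Hence $\varphi$ extends to $Z$, and $T=\Theta'+dd^c\varphi\ge0$ is the curvature current of a singular metric on $F\otimes\pi^*\mathscr L$.
Since $T=\omega$ on $Z^\circ$, Prop.\,\ref{prop-known} (i) shows that $Z$ is Moishezon.
By Prop.\,\ref{prop-known} (ii), $M$ is simply connected, so $a_0=0$ and $\mathscr L$ is trivial.
\proofend

\vspace{2mm}
This leads to our second main result.

\begin{thm}\label{thm-2}
Let $K$ be a closed polar set in a compact self-dual manifold $M$. The following conditions are equivalent.

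(i) The twistor space $Z^\circ$ of $M\backslash K$ admits a K\"ahler metric.

(ii) $Z$ is Moishezon, and for some $m>0$ the system $|mF|$ has no base point on $Z^\circ$ and defines an injective immersion of $Z^\circ$ into a projective space.
\end{thm}

\noindent Proof.
If (ii) holds, we pull back the Fubini--Study metric.
Suppose (i). Let $T=\Theta+dd^c\varphi$ be the curvature current given by Prop.\,\ref{prop-extend}.
We first show that for distinct points $x,y\in Z^\circ$, the sections of some multiple of $F$ take arbitrary 1-jets at $x$ and $y$.

Take disjoint coordinate balls around $x$ and $y$ which are relatively compact in $Z^\circ$.
Let $\rho$ be a function supported in these balls, smooth away from $x$ and $y$, and equal to $4\log|z|^2$ near the two centers.
For large $k$, the current $kT+i\partial\bar\partial\rho$ is semi-positive on $Z$ and dominates $\omega$ on the two balls.
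Let $\xi$ be a smooth section of $K_Z+kF=(k-2)F$ supported in the balls, which is holomorphic near $x$ and $y$ and has the prescribed jets.

Since $Z$ is Moishezon, it has a dense affine Zariski open subset $\Omega$.
We regard $\bar\partial\xi$ as a $kF$-valued $(3,1)$-form on $\Omega$. It is supported where the weight $e^{-2k\varphi-\rho}$ is smooth and the curvature is strictly positive.
So by the $L^2$-existence theorem \cite[Th\'eor\`eme 5.1]{De82}, there is a solution of $\bar\partial u=\bar\partial\xi$ on $\Omega$ which is square-integrable for this weight.
As $\varphi$ and $\rho$ are bounded above, the holomorphic section $\xi-u$ is square-integrable for a smooth metric, and therefore extends to $Z$.
The singularity of $\rho$ forces $u$ to vanish to second order at $x$ and $y$. Hence $\xi-u$ has the prescribed jets.

Let $\Xi_m\subset Z$ be the set of points at which $H^0(Z,mF)$ does not generate 1-jets, and $\Xi'_m\subset Z\times Z$ the set of pairs at which the evaluation map has rank less than two.
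These are analytic sets, and they do not increase when $m$ is replaced by a multiple. By compactness they stabilize along the sequence $m=j!$.
By what we have just shown, for large $j$ the set $\Xi_m$ misses $Z^\circ$, and $\Xi_m'$ meets $Z^\circ\times Z^\circ$ only in the diagonal. This is (ii).
\proofend

\begin{cor}\label{cor}
Let $M$ be a compact self-dual manifold with twistor space $Z$.

(i) $Z$ is Moishezon if and only if there is a closed set $K$ of finite area such that the twistor space of $M\backslash K$ is K\"ahlerian.

(ii) If $K$ is a closed set of zero area, the twistor space of $M\backslash K$ is K\"ahlerian if and only if $M$ is conformal to the standard $S^4$ or $\mathbf{CP}^2$.
\end{cor}

\noindent Proof.
The `if' part of (i) follows from Theorem \ref{thm-2}.
Conversely, a Moishezon $Z$ has a projective modification, which is an isomorphism outside an analytic set of dimension at most one. It suffices to take for $K$ the image of this set under $\pi$.

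For (ii), suppose that $Z^\circ$ is K\"ahlerian and take $m$ as in Theorem \ref{thm-2}.
We show by induction on $d=\dim V\ge1$ that $F^d\cdot V>0$ for every irreducible subvariety $V\subset Z$.
If $V$ is a twistor line, then $F\cdot V=2$.
Otherwise $V$ contains a small holomorphic disc which is nowhere tangent to the twistor lines. The image of this disc in $M$ has positive area, so $V$ meets $Z^\circ$.
Hence there is a section of $mF$ which vanishes at a point of $V$ but not identically on $V$. It cuts out a non-zero effective cycle $D$ on $V$, and $mF^d\cdot V=F^{d-1}\cdot D>0$.
By Prop.\,\ref{prop-known} (iii), $F$ is ample, and Hitchin's theorem \cite{Hi81} applies. The converse is obvious.
\proofend

\vspace{2mm}
The examples of \cite{Hon08} show that zero area cannot be replaced by finite area in Corollary \ref{cor} (ii).
We also note that some smallness of $K$ is needed in Theorem \ref{thm-2}. Indeed, at any point of any self-dual manifold we can arrange ${\rm Ric}=3g$ by a conformal change. Then $\Theta$ is a K\"ahler form over a small ball around this point, whether or not $Z$ is Moishezon.

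\end{document}
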